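\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp local deviations and the condensation transition\\ in hashing with linear probing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The total displacement $d_{m,n}$ of $n$ items hashed with linear probing into $m$ cells is a conditioned sum of independent random variables with no finite exponential moment. We give an asymptotic equivalent of $\Prob(d_{m,n}=k)$ for all load factors bounded away from zero, up to tables with a single empty cell, and for all $k$ from any fixed fraction of the mean to any fixed fraction of the maximum. In the upper tail the equivalent is made of two elementary terms, one Gaussian and one due to a single giant block. We locate the transition between them and prove that the giant block appears according to a logistic law.
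\end{abstract}

\section{Introduction}

Many statistics of random combinatorial structures are distributed as a sum $Y_1+\dots+Y_N$ conditioned on $X_1+\dots+X_N=m$, where the pairs $(X_i,Y_i)$ are independent and identically distributed (i.i.d.). Janson \cite{J01} proved a central limit theorem in this framework, with hashing with linear probing as the motivating example. In that model, $n$ items receive independent uniform addresses in a circular table of $m>n$ cells. They are inserted one at a time, and each moves forward from its address to the first empty cell. The sum $d_{m,n}$ of the lengths of these moves is the total displacement. It measures the cost of building the table, and also the cost of retrieving all its items. Throughout, $N=m-n$ is the number of empty cells and $\mu=n/m$ is the load factor.

The typical behavior of $d_{m,n}$ was found by Flajolet, Poblete and Viola \cite{FPV} and by Janson \cite{J01a}. When $\mu$ stays away from $0$, the fluctuations are Gaussian if $N/\sqrt m\to\infty$. If $N/\sqrt m\to\alpha<\infty$, then $d_{m,n}/m^{3/2}$ converges in law to a variable $W_\alpha$, and $W_0$ is the area under the Brownian excursion. A Berry--Esseen bound for sparse tables, those for which $\mu$ has a limit in $(0,1)$, is given in \cite{KLP19}.

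Large deviations are harder, because $Y_1$ has no finite exponential moment and the theorem of Gamboa, Klein and Prieur \cite{GKP} does not apply. For sparse tables, Klein, Lagnoux and Petit \cite{KLP15} placed $-N^{-1/2}\log\Prob(d_{m,n}-\E d_{m,n}\ge Nx)$ asymptotically between two different multiples of $\sqrt x$. In \cite{KLP22} they found the logarithmic asymptotics at every polynomial scale, for sparse tables and for full or nearly full ones. For sparse tables they showed that the rate function changes its form at the scale $N^{2/3}$. Three questions remain after these works:
\begin{enumerate}
\item what are the probabilities themselves, as opposed to their logarithms?
\item what happens in dense tables, between the sparse and the full ones?
\item exactly where, and how, does the table pass from one way of deviating to the other?
\end{enumerate}
We answer all three. Theorem \ref{th:main} gives $\Prob(d_{m,n}=k)$ up to a factor $1+o(1)$ whenever $\delta m\le n<m$ and $\delta\,\E d_{m,n}\le k\le(1-\delta)n^2/2$, for any fixed $\delta>0$. Corollary \ref{cor:tail} gives the upper tail probabilities. Theorem \ref{th:cond} describes the table conditioned on $d_{m,n}=k$. When $N/\sqrt m\to\infty$, there is an explicit threshold below which the excess $k-\E d_{m,n}$ is shared among all the blocks of occupied cells. At the threshold one block abruptly takes two thirds of it. The probability of this event rises from $0$ to $1$ along a logistic curve, in a window narrower than the standard deviation of $d_{m,n}$.

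The competition between a Gaussian term and one large summand goes back to Nagaev \cite{Nag}. For a single sum with a fixed stretched exponential law, sharp local results and the behavior of the largest summand can be found in \cite{AGL,EJU}. Condensation under two constraints has been studied in physics \cite{SEM}. A block of the table is an excursion of a random walk, and Perfilev and Wachtel \cite{PW} obtained the local tail of the area of one excursion with a fixed negative drift. Our proofs borrow Janson's projection \cite{J01} and Nagaev's truncation, which was brought to hashing in \cite{KLP15,KLP22}. Our estimate for one block rests on a theorem of van der Hofstad and Spencer \cite{HS} and on Huh's log-concavity theorem \cite{Huh}.

The present problem differs from the classical one in two ways. First, the large summand interferes with the conditioning: a block with a large displacement is long, so it lowers the load of the rest of the table. We therefore represent the table at this lower load, which is determined by one scalar equation. The conditioning then becomes typical, and a single computation covers all scales from the transition up to $k\asymp m^2$. Second, the law of $(X_1,Y_1)$ degenerates as $\mu\to1$, and the exponents involved may tend to infinity arbitrarily slowly. No power of $1-\mu$ can then be lost in any estimate, including the bounds on negligible events.

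Section \ref{sec:main} contains the statements. Section \ref{sec:appl} makes them explicit for sparse, dense and almost full tables. The main results are proved in Section \ref{sec:proofs}.

\section{Main results}\label{sec:main}

\subsection{Framework and notation}

We write $d=d_{m,n}$. The empty cells cut the table into $N$ blocks, each made of an empty cell and the run of occupied cells before it. Let $p_l(j)=\Prob(d_{l,l-1}=j)$. For $\nu\in(0,1]$, let $(X_i,Y_i)_{1\le i\le N}$ be i.i.d.\ copies, under $\Prob_\nu$, of a pair $(X,Y)$ such that
\[
\Prob_\nu(X=l,\,Y=j)=e^{-\nu l}\frac{(\nu l)^{l-1}}{l!}\,p_l(j),\qquad l\ge1,\ j\ge0 .
\]
Put $S=\sum_iX_i$ and $T=\sum_iY_i$. For every $\nu$, the lengths and total displacements of the blocks are distributed as the pairs $(X_i,Y_i)$ conditioned on $S=m$ \cite[Lemma 4.1]{J01a}. In particular $\Prob(d=k)=\Prob_\nu(T=k\mid S=m)$.

Define
\[
\psi(u)=\log\frac{\sinh(u/2)}{u/2},\qquad a(u)=1-(1+u)e^{-u},\qquad \kappa(x)=x-1-\log x .
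\]
To $\nu\in(0,1)$ we attach the number $s>0$ such that $\nu=s/(e^s-1)$. Without an argument, $\psi'$ and $\psi''$ mean $\psi'(s)$ and $\psi''(s)$, and $\kappa$ means $\kappa(\nu)$. We also set
\begin{gather*}
r=\frac{\nu}{1-\nu},\qquad \chi=2\psi'+s\psi'',\qquad q=2s\sqrt{\psi'}=\sqrt{2s(s+2\nu-2)},\\
\tau^2=r(1+r)^2,\qquad \sigma^2=\frac{r^2(6+12r+10r^2+3r^3)}{12},\qquad \rho=\frac{r^2(1+r)^5(1+3r)}{2}.
\end{gather*}
A subscript $\mu$ indicates evaluation at $\nu=\mu$. For an integer $k$, let
\[
y=k-\E d,\qquad V=N\sigma_\mu^2,\qquad y_c=\tfrac32(q_\mu V)^{2/3}.
\]
The \emph{Gaussian term} is
\[
G=\frac1{\sqrt{2\pi V}}\exp\Big(-\frac{y^2}{2V}+\frac{N\rho_\mu y^3}{6V^3}\Big).
\]

Removing $l$ occupied cells leaves a table of load $(n-l)/(m-l)$. Consider the equation in the real unknown $l\in(0,n)$
\begin{equation}\label{eq:root}
k=l^2\psi'+\frac{Nr^2}{2}+\frac{N\sigma^2s}{l},\qquad\text{where }\nu=\frac{n-l}{m-l}.
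\end{equation}
Let $l_*$ be its largest solution. It exists for large $m$ whenever we use it (Lemma \ref{lem:root}). With the corresponding value of $\nu$, set
\[
j_*=l_*^2\psi',\qquad \theta=\frac{s}{l_*}=\frac{q}{2\sqrt{j_*}},\qquad \omega=\frac{N\sigma^2\theta}{2j_*},\qquad D=\psi''+\frac{2\psi'\chi N\tau^2}{l_*}(1-\omega).
\]
The \emph{condensed term} is
\[
K=\frac{a(s)\,m}{l_*^2}\sqrt{\frac{n}{2\pi D}}\,\exp\Big(n\kappa(\nu/\mu)-q\sqrt{j_*}-\frac{N\sigma^2\theta^2}{2}+\frac{N\rho\,\theta^3}{6}\Big).
\]

Finally, for $x>0$ and $t<0$, let
\[
B(x,t)=\sum_{l\ge1}\frac{l^{l-1}}{l!}x^l\,\E e^{td_{l,l-1}},\qquad \mathsf e_t(z)=\sum_{l\ge0}e^{tl(l-1)/2}\frac{z^l}{l!}.
\]
By \cite[(2.17)]{Knuth}, $B(x,t)=x\,\mathsf e_t'(z)/\mathsf e_t(z)$ with $z=x/(e^t-1)$, as power series in $x$.

\subsection{Local deviation theorem}

\begin{theorem}\label{th:main}
Consider a sequence of integer triples $(m,n,k)$ with $m\to\infty$. Suppose that, for some $\delta\in(0,1)$:
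\begin{enumerate}
\item[\upshape(H1)] $\delta m\le n<m$;
\item[\upshape(H2)] $\delta\,\E d\le k\le(1-\delta)n^2/2$.
\end{enumerate}
Then $\Prob(d=k)$ behaves as follows.
\begin{enumerate}
\item[\upshape a.] If $N/\sqrt m\to\infty$ and $y\le0$, then $B(x,t)^Nx^{-m}e^{-tk}$ has, for large $m$, a unique minimizer in $\{x>0,\ t<0\}$. At this point, with $\Sigma$ the Hessian of $\log B$ in the variables $(\log x,t)$,
\[
\Prob(d=k)\sim\frac{n!}{Nm^{n-1}}\cdot\frac{B(x,t)^Nx^{-m}e^{-tk}}{2\pi N\sqrt{\det\Sigma}} .
\]
\item[\upshape b.] If $N/\sqrt m\to\infty$ and $y\ge0$, then
\[
\Prob(d=k)\sim G\,\ind_{\{y\le2y_c\}}+K\,\ind_{\{y\ge0.9y_c\}} .
\]
Moreover, if $y\ge0.9y_c$ and $y/y_c\to\beta<\infty$, then $K=o(G)$ for $\beta<1$ and $G=o(K)$ for $\beta>1$.
\item[\upshape c.] If $N/\sqrt m\to\alpha<\infty$ and $k/m^{3/2}\to x\in(0,\infty)$, then $\Prob(d=k)\sim m^{-3/2}f_\alpha(x)$. Here $f_\alpha$ is continuous and positive, and is the density of $W_\alpha$ on $(0,\infty)$.
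\item[\upshape d.] If $N/\sqrt m\to\alpha<\infty$ and $k/m^{3/2}\to\infty$, then $\Prob(d=k)\sim K$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item When $N=O(\sqrt m)$, $\E d$ is of order $m^{3/2}$. So every sequence satisfying (H1) and (H2) has a subsequence in one of the four cases. The largest value of $d$ is $n(n-1)/2$. The situations left out are $\mu\to0$, $k=o(\E d)$ and $k\sim n^2/2$.
\item The three terms of \eqref{eq:root} are the displacement in the giant block, the mean displacement in the rest of the table, and a Gaussian deviation of the latter.
\item Parts b and d are the heart of the theorem. Part a is the classical saddle point formula, and the work there lies in the uniformity as $\mu\to1$. For $N=1$, part c follows at once from \cite{FPV,Huh}.
\item The constant $q_\mu$ is a closed form of the rate defined by a variational problem in \cite{KLP22}; see Lemma \ref{lem:cost}(i). For sparse tables, the first order value $y_c$ of the threshold also appears in \cite{KLP22}.
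\end{enumerate}
\end{remark}

\begin{corollary}\label{cor:tail}
Let $\Phi$ be the standard normal distribution function and put
\[
\bar G=\big(1-\Phi(y/\sqrt V)\big)\exp\big(N\rho_\mu y^3/(6V^3)\big).
\]
In case b of Theorem \ref{th:main},
\[
\Prob(d\ge k)\sim\bar G\,\ind_{\{y\le2y_c\}}+\theta^{-1}K\,\ind_{\{y\ge0.9y_c\}}.
\]
In case d, $\Prob(d\ge k)\sim K/\theta$.
\end{corollary}

\subsection{Condensation transition}

For $\eta>0$, define the box
\[
\cB_\eta=\{(l,j):\ |l/l_*-1|\le2\eta,\ |j/j_*-1|\le\eta\}.
\]
Let $\mathcal F_\eta$ be the event that every block has displacement at most $\eta y_c$. Let $\mathcal C_\eta$ be the event that one block has its length and displacement in $\cB_\eta$, while every other block has displacement at most $\eta j_*$.

\begin{theorem}\label{th:cond}
Assume {\upshape(H1)} and {\upshape(H2)}, and fix $\eta>0$ small enough.
\begin{enumerate}
\item[\upshape a.] In case b of Theorem \ref{th:main} with $y=O(y_c)$, one has $\Prob(d=k,\ \mathcal F_\eta)\sim G$.
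\item[\upshape b.] In case b with $y\ge0.9y_c$, and in case d, one has $\Prob(d=k,\ \mathcal C_\eta)\sim K$.
\item[\upshape c.] Suppose that $N/\sqrt m\to\infty$ and, with all functions evaluated at $\nu=\mu$, let
\[
A=\frac{Na(s)}{\sqrt{3s\chi}}\exp\Big(-rs-\frac{13\,q^2\rho}{24\,\sigma^2}\Big).
\]
If $y=y_c+\dfrac{3V}{2y_c}\big(\xi-\log A+o(1)\big)$ with $\xi\in\R$, then $j_*\sim2y/3$ and
\[
\Prob(\mathcal C_\eta\mid d=k)\to\frac{e^\xi}{1+e^\xi},\qquad \Prob(\mathcal F_\eta\mid d=k)\to\frac1{1+e^\xi}.
\]
\end{enumerate}
\end{theorem}

\section{Applications}\label{sec:appl}

In the three examples below, $\omega\to0$ and $j_*\sim y$ by Lemma \ref{lem:root}.

\subsection{Sparse tables}

We start with the probability studied in \cite{KLP15}.

\begin{proposition}
Let $\mu$ stay in a compact subset of $(0,1)$ and fix $x>0$. With all functions evaluated at $\nu=\mu$,
\[
\Prob(d-\E d\ge Nx)\sim\frac{a(s)\,N^{3/4}}{x^{1/4}\sqrt{2\pi qs\chi}}\,\exp\Big(-q\sqrt{Nx}-rs+\frac{q^2\sigma^2}{8x}-\frac{2s^2x}{q^2\tau^2}\Big).
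\]
\end{proposition}

\begin{proof}
Here $y=Nx+O(1)$, $l_*\sim2s\sqrt y/q$ and $\mu-\nu\sim(1-\mu)^2l_*/N$. Hence $n\kappa(\nu/\mu)\sim l_*^2/(2N\tau^2)$ and $\kappa(\nu)-\kappa(\mu)\sim l_*/(N\tau^2)$. Equation \eqref{eq:root} and Lemma \ref{lem:mom} give $j_*=y+rl_*-N\sigma^2\theta+O(1)$. By Lemma \ref{lem:cost}(i), $dq/d\kappa=1/\sqrt{\psi'}$. Therefore
\[
q\sqrt{j_*}=q_\mu\sqrt y+\frac{l_*^2}{N\tau^2}+rs-N\sigma^2\theta^2+o(1).
\]
Insert this and $D\sim2\psi'\chi N\tau^2/l_*$ in Corollary \ref{cor:tail}.
\end{proof}

\subsection{Dense tables}

When $\sqrt m\ll N\ll m$, the threshold is $y_c\sim(3/4)^{2/3}m^{7/3}N^{-5/3}$. Beyond it, one algebraic rate function connects the rate $q_\mu\sqrt y$ of sparse tables ($u\to0$ below) to the rate $6y^2/m^3$ of full tables ($u\to1$).

\begin{proposition}
Let $\sqrt m\ll N\ll m$ and $y_c\ll y\ll m^2$. If $u\in(0,1)$ solves $u^2/(1-u)=6y/(mN)$, then
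\[
\log\Prob(d\ge k)\sim-\frac{N^2}{m}\cdot\frac{u(4-3u)}{6(1-u)^2}.
\]
\end{proposition}

\begin{proof}
Put $\eps=1-\nu=N/(m-l_*)$. Since $j_*=o(m^2)$ and $N=o(m)$, we have $\eps\to0$, so $s\sim2\eps$ and $\psi'\sim\eps/6$. Then $j_*\sim y$ gives $l_*\sim um$ and $m-l_*\sim(1-u)m$. Thus
\[
q\sqrt{j_*}\sim\frac{2u}{3(1-u)^2}\frac{N^2}{m},\qquad n\kappa(\nu/\mu)\sim\frac{u^2}{2(1-u)^2}\frac{N^2}{m}.
\]
The other terms of $\log(K/\theta)$ are $o(q\sqrt{j_*})$, by \eqref{eq:orders} and \eqref{eq:orders2} below.
\end{proof}

\subsection{Almost full tables}

\begin{proposition}
For every $\alpha\ge0$, as $x\to\infty$,
\[
f_\alpha(x)\sim72\sqrt{6/\pi}\;x^2\exp\big(-6x^2-6\alpha x-\alpha^2/2\big).
\]
\end{proposition}

\begin{proof}
Take $N=\lfloor\alpha\sqrt m\rfloor+1$ and $k=\lfloor xm^{3/2}\rfloor$. Along a sequence $x\to\infty$, let $m\ge e^x$ grow so fast that $\Prob(d=k)\sim m^{-3/2}f_\alpha(x)$, which part c of Theorem \ref{th:main} allows. Part d applies as well. With $h=(1-\nu)\sqrt m$, equation \eqref{eq:root} reads $x=(h-\alpha)^2/(6h)+O(h^{-2})$, so $h=6x+2\alpha-\alpha^2/h+O(h^{-2})$. The exponent in $K$ is $(h-\alpha)^2/2-2h(h-\alpha)/3+o(1)$. Moreover $a(s)\sim2h^2/m$, $l_*\sim m$ and $D\to1/12$. Substitution gives the result.
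\end{proof}

For $\alpha=0$ this is the formula of Janson and Louchard \cite{JL}, which provides an independent check of the constant in $K$.

\section{Proofs}\label{sec:proofs}

\subsection{Notations and technical results}

It suffices to prove each statement along a subsequence of an arbitrary subsequence. So we assume that the real sequences we meet have limits in $[-\infty,\infty]$. The letters $c,C$ denote positive constants that do not depend on the index of the sequence, and $f\asymp g$ means $cg\le f\le Cg$. Unless stated otherwise, $\nu$ may vary with the index in $[\nu_0,1)$, where $\nu_0\in(0,\delta)$ depends only on $\delta$, and we drop the subscript of $\Prob_\nu$.

Put $\eps=1-\nu$. Each function below is a power of $\eps$ times a smooth positive function of $\nu\in[\nu_0,1]$:
\begin{equation}\label{eq:orders}
s,\ \psi',\ \chi,\ r^{-1}\asymp\eps,\quad \psi''\asymp1,\quad \kappa,\ a(s)\asymp\eps^2,\quad q^2,\ \tau^{-2}\asymp\eps^3,\quad \sigma^2\asymp\eps^{-5},\quad \rho\asymp\eps^{-8}.
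\end{equation}
We use the notation
\[
\hat X=\eps^2X,\qquad\hat Y=\eps^3Y,\qquad M=N\eps,\qquad \cE=\{S=m,\ T=k\}.
\]
The number $M$ plays the role of the number of summands, and equals $N^2/m$ when $\nu=\mu$. Following \cite{J01}, we project $Y$ orthogonally to $X$:
\[
Z=Y-r^2/2-r(X-1-r),\qquad\text{so that}\quad Z\le Y+r^2/2 .
\]
We write $S',T',Z'$ for the sums of the first $N-1$ variables $X_i,Y_i,Z_i$. The Borel--Tanner formula and Stirling's formula give
\begin{equation}\label{eq:S}
\Prob_\nu(S=m)=\frac Nm\,e^{-\nu m}\frac{(\nu m)^n}{n!}\sim\frac{N}{m\sqrt{2\pi n}}\,e^{-n\kappa(\nu/\mu)},\qquad \Prob(X=l)=\frac{e^{-\kappa l+O(1/l)}}{\nu\sqrt{2\pi l^3}} .
\end{equation}

\begin{lemma}\label{lem:mom}
One has $\E X=1+r$, $\Var X=\tau^2$, $\E Z=\Cov(X,Z)=0$, $\E Z^2=\sigma^2$ and $\E Z^3=\rho$. Moreover $0<Nr_\mu^2/2-\E d\le(1-\mu)^{-3}$, and $\E d\asymp m^{3/2}$ if $N=O(\sqrt m)$.
\end{lemma}

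\begin{proof}
The expansion of $\E(1+w)^Y$ to order $w^3$ is formula (4.5) of \cite{Knuth}. It gives the first three cumulants of $Y$:
\begin{gather*}
\gamma_1=r^2/2,\qquad\gamma_2=r^2(6+24r+34r^2+15r^3)/12,\\
\gamma_3=r^2(2+28r+126r^2+276r^3+321r^4+190r^5+45r^6)/4 .
\end{gather*}
The laws $\Prob_\nu$ form an exponential family in $X$, with parameter $\log(\nu e^{-\nu})$ and mean $1+r$. So inserting one more $X$ in a joint cumulant amounts to applying $\partial=r(1+r)^2\,d/dr$. Thus $\Var X=\tau^2$ and $\Cov(X,Y)=r\tau^2$. Then $\E Z^2=\gamma_2-r^2\tau^2$ and $\E Z^3=\gamma_3-3r\,\partial\gamma_2+3r^2\partial^2\gamma_1-r^3\partial^2r$, which expand to $\sigma^2$ and $\rho$.

By \cite[(5.4)]{Knuth}, $\E d=\frac n2\sum_{i\ge1}\mu^i\prod_{h=1}^i(1-h/n)_+$, while $Nr_\mu^2/2=\frac n2\sum_{i\ge1}\mu^i$. The product lies between $1-i(i+1)/(2n)$ and $e^{-i^2/(2n)}$, which gives the last two claims.
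\end{proof}

Let $J$ be the Legendre transform of $\psi$. It is smooth on $(-1/2,1/2)$, tends to infinity at $1/2$, and satisfies $J(0)=J'(0)=0$. Also $J(x)\ge6x^2$, because $\psi(u)\le u^2/24$. The variable $W_0$ has support $[0,\infty)$ and a density $f_0$ that is continuous on $\R$; see \cite{J07}.

\begin{lemma}\label{lem:block}\leavevmode
\begin{enumerate}
\item[\upshape(i)] As $l\to\infty$, $\sup_j|l^{3/2}p_l(j)-f_0(j/l^{3/2})|\to0$. Moreover $f_0>0$ on $(0,\infty)$.
\item[\upshape(ii)] Define $u$ by $\psi'(u)=j/l^2$. If $u$ stays bounded and $j^2/l^3\to\infty$, then
\[
p_l(j)\sim\frac{u}{e^u-1}\cdot\frac{a(u)}{\sqrt{2\pi l\,\psi''(u)}}\,e^{-lJ(j/l^2)} .
\]
\item[\upshape(iii)] For all $l\ge1$ and $j\ge0$, $p_l(j)\le Cl^{-3/2}(1+j^2/l^3)^3e^{-lJ(j/l^2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $l^{l-2}p_l(j)$ are the coefficients of the Tutte polynomial $T_{K_l}(1,\cdot)$ of the complete graph. By Huh's theorem \cite{Huh} they are log-concave with no internal zeros; see also \cite{Pappe}. For such laws, convergence in distribution on a scale $b\to\infty$ to a law with a continuous density implies the uniform local limit theorem. This is the argument of Bender \cite{Bender}: away from the mode, each mass lies between the average masses of the two adjacent intervals of length $\eta b$, and near the mode one extrapolates by concavity of the logarithm. Since $d_{l,l-1}/l^{3/2}\to W_0$ in law \cite{FPV}, we get the limit in (i). Hence $f_0$ is log-concave, so it is positive inside its support.

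Let $h_1,\dots,h_{l-1}$ be i.i.d.\ in $\{1,\dots,l\}$, with $\Prob(h_1=i)$ proportional to $e^{-ui/l}$. Let $\Pi_l(u)$ be the probability that they form a parking function, that is, that at least $i$ of them are $\le i$ for each $i<l$. There are $l^{l-2}$ parking functions, and $d_{l,l-1}$ is distributed as $\binom l2-\sum_ih_i$ for a uniform one. Hence, for $u>0$,
\begin{equation}\label{eq:mgf}
\E e^{ud_{l,l-1}/l}=l\,e^{-u(l-1)/(2l)}\Big(\frac{\sinh(u/2)}{l\sinh(u/(2l))}\Big)^{l-1}\Pi_l(u)\le l\,e^{(l-1)\psi(u)} .
\end{equation}
Van der Hofstad and Spencer \cite[Theorems 1.2--1.4]{HS} prove that $\Pi_l(u)\sim a(u)$ when $u$ is bounded and $lu^2\to\infty$. In that range,
\[
\E e^{ud_{l,l-1}/l}\sim l\,\frac{u}{e^u-1}\,a(u)\,e^{l\psi(u)} .
\]
In (ii) we have $lu^2\asymp j^2/l^3$. Apply the last formula at $u$ and at $u+x/\sqrt{l\psi''(u)}\sim u$, for fixed $x\in\R$. It shows that, under the law tilted by $e^{ud_{l,l-1}/l}$, the Laplace transform of $(d_{l,l-1}-j)/\sqrt{l^3\psi''(u)}$ tends to $e^{x^2/2}$. The tilted law is log-concave, so its mass at $j$ is equivalent to $(2\pi l^3\psi''(u))^{-1/2}$. Undoing the tilt gives (ii).

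For $j\le l^2/4$, (iii) follows from (ii) when $j^2/l^3$ exceeds a large constant, and from (i) otherwise. For $j>l^2/4$, \eqref{eq:mgf} gives $p_l(j)\le le^{-lJ(j/l^2)}$, and $l\le16j^2/l^3$.
\end{proof}

The cost of a block of length $l$ and displacement $j$ is $H(l,j)=\kappa l+lJ(j/l^2)$.

\begin{lemma}\label{lem:cost}
Let $\eta\in(0,1)$ and $p\ge1$.
\begin{enumerate}
\item[\upshape(i)] For $j>0$, the function $l\mapsto H(l,j)$ is convex, with minimum $q\sqrt j$ at $l=\sqrt{j/\psi'}$. At this point,
\[
\partial_jH=\frac sl,\qquad\partial_l^2H=\frac{2\psi'\chi}{l\psi''},\qquad\partial_l\partial_jH=-\frac{\chi}{l^2\psi''},\qquad\partial_j^2H=\frac1{l^3\psi''}.
\]
\item[\upshape(ii)] For $l,j\ge1$, $\Prob(X=l,Y=j)\le C_\eta\,j^{-2}e^{-(1-\eta)H(l,j)}$.
\item[\upshape(iii)] $\E\big[(\hat X+\hat Y)^pe^{(1-\eta)q\sqrt Y}\big]\le C_{p,\eta}\,\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
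If $\psi'(u)=j/l^2$, then $\partial_jH=u/l$ and $\partial_lH=\kappa-\psi(u)-u\psi'(u)$, which increases with $l$. From $\log\nu=-\psi(s)-s/2$ and $s\psi'=\nu+s/2-1$ we get $\kappa=\psi(s)+s\psi'$. So the minimum is reached at $u=s$ and equals $2s\psi'l=q\sqrt j$. Differentiating again completes (i).

By \eqref{eq:S}, Lemma \ref{lem:block}(iii) and $H\ge\kappa l+6j^2/l^3$, we have $\Prob(X=l,Y=j)\le Cl^{-3}(1+H)^3e^{-H}$. As $l^{-3}\le j^{-2}H$, (ii) follows. As $q\sqrt j\le H$, the expectation in (iii) is at most
\[
C\sum_{l,j}(\eps^2l+\eps^3j)^pl^{-3}e^{-\eta(\kappa l+6j^2/l^3)/2}\le C\sum_l\big((\eps^2l)^p+(\eps^2l)^{3p/2}\big)l^{-3/2}e^{-\eta\kappa l/2}\le C\eps .\qedhere
\]
\end{proof}

The next local limit theorem is uniform in the load. It concerns laws $\tilde\Prob$ under which the pairs are i.i.d., take nonnegative integer values, and satisfy
\begin{equation}\label{eq:adm}
\begin{aligned}
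&\tilde\E(\hat X+\hat Y)^p\le C\eps&&\text{for }p=1,2,3,\\
&\tilde\Prob(X=l,Y=j)\ge c\,\Prob(X=l,Y=j)&&\text{for }l\le3\eps^{-2},\ j\le l^{3/2}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:llt}
Assume \eqref{eq:adm} and $M\to\infty$. Let $\eps\Gamma$ be the covariance matrix of $(\hat X,\hat Y)$ under $\tilde\Prob$. Then the eigenvalues of $\Gamma$ lie in $[c,C]$. Let $\mathsf n_\Gamma$ denote the centered Gaussian density with covariance $\Gamma$. Uniformly in the integers $u,v$,
\[
\tilde\Prob(S=u,T=v)=\frac{\eps^5}{M}\big(\mathsf n_\Gamma(\hat u,\hat v)+o(1)\big),\qquad\tilde\Prob(S=u)=\frac{\eps^2}{\sqrt M}\big(\mathsf n_{\Gamma_{11}}(\hat u)+o(1)\big),
\]
where $\hat u=\eps^2(u-\tilde\E S)/\sqrt M$ and $\hat v=\eps^3(v-\tilde\E T)/\sqrt M$. The same holds for $(S',T')$.
\end{lemma}

\begin{proof}
For $\xi\in[-\pi,\pi]^2$, let $\phi(\xi)=\tilde\E e^{i\xi_1X+i\xi_2Y}$ and $w=|\xi_1|\eps^{-2}+|\xi_2|\eps^{-3}$. We claim that
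\begin{equation}\label{eq:cf}
1-|\phi(\xi)|^2\ge c\,\eps\min(w^2,w^{1/3}).
\end{equation}
Symmetrize and use the atom at $(1,0)$: the left side is at least $c\,\tilde\E[1-\cos(\xi_1(X-1)+\xi_2Y)]$. Put $h=\min(\eps^{-2},|\xi_1|^{-1}/2,|\xi_2|^{-2/3}/2)$ and let $h_0$ be a large constant.

If $h\le h_0$, the atoms at $(2,0)$ and $(3,1)$ give the lower bound $c|\xi|^2$. This suffices, because either $\eps\ge c$, or $|\xi|\ge c$ while $\eps w^{1/3}\le C$.

If $h>h_0$, restrict the expectation to $\{h\le X\le2h,\ Y\le X^{3/2}\}$. There we may replace $\tilde\Prob$ by $\Prob$, and the argument of the cosine lies in $[-2,2]$. By \eqref{eq:S} and Lemma \ref{lem:block}(i), this event has probability at least $ch^{-1/2}$. Given this event and $X$, the variable $Y/X^{3/2}\in[0,1]$ has variance at least $c$. We obtain the lower bound $ch^{-1/2}(\xi_1^2h^2+\xi_2^2h^3)$. If $h=\eps^{-2}$, it is at least $c\eps w^2$. Otherwise it is at least $ch^{-1/2}\ge c\eps w^{1/3}$, since $w\le2(\eps^2h)^{-3/2}$. This proves \eqref{eq:cf}.

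Letting $\xi\to0$ in \eqref{eq:cf} bounds $\Gamma$ from below, and \eqref{eq:adm} bounds it from above. In the Fourier inversion formulas, put $\xi=(\eps^2\zeta_1,\eps^3\zeta_2)/\sqrt M$. For fixed $\zeta$, by \eqref{eq:adm}, the characteristic function of the centered sum is $\exp(-\langle\zeta,\Gamma\zeta\rangle/2+O(M^{-1/2}))$. By \eqref{eq:cf} it is dominated by $\exp(-c\min(|\zeta|^2,|\zeta|^{1/3}))$. Dominated convergence concludes the proof.
\end{proof}

\begin{lemma}\label{lem:tilt}
Fix $\eta\in(0,1)$ and let $R$ be such that $\lambda=q\sqrt R\to\infty$. For $0\le t\le(1-\eta)q/\sqrt R$, put $\varphi(t)=\E[e^{tZ};\,Y\le R]$. Let $\Prob^t$ be the law under which the pairs are i.i.d.\ with density $e^{tZ}\ind_{\{Y\le R\}}/\varphi(t)$ with respect to $\Prob$. Then, uniformly in $t$,
\begin{gather*}
\log\varphi(t)=\sigma^2t^2/2+\rho t^3/6+O(\eps\lambda^{-4}),\\
\E^tX=1+r+O(\eps^{-1}\lambda^{-2}),\qquad\E^tZ=\sigma^2t+O(\eps^{-2}\lambda^{-2}),
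\end{gather*}
the covariance matrix of $(X/\tau,Z/\sigma)$ under $\Prob^t$ tends to the identity, and $\Prob^t$ satisfies \eqref{eq:adm}.
\end{lemma}

\begin{proof}
Let $\Delta=\eps^2|X-\E X|+\eps^3|Z|\le C(\hat X+\hat Y+\eps)$. We have $t=O(\eps^3/\lambda)$, so $|tZ|\le C\Delta/\lambda$. On $\{Y\le R\}$ we also have $tZ\le(1-\eta)q\sqrt Y+o(1)$. Lemma \ref{lem:cost}(iii) then gives, for $p\ge1$,
\[
\E[\Delta^pe^{tZ_+};\,Y\le R]\le C\eps,\qquad\E[(1+\Delta)^3;\,Y>R]\le C\eps\lambda^{-4}.
\]
Expand $e^{tZ}$ by Taylor's formula, to order $3$ for $\varphi$, to order $1$ for the means and to order $0$ for the second moments. The first bound controls the remainders, and the second lets us drop the truncation in the main terms. These are given by Lemma \ref{lem:mom}. The first line of \eqref{eq:adm} follows from Lemma \ref{lem:cost}(iii). On the set in the second line, $Y\le R$ and $tZ=o(1)$.
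\end{proof}

We now study \eqref{eq:root}. At the solution, put $L=\eps^2l_*$. By \eqref{eq:orders},
\begin{equation}\label{eq:orders2}
q\sqrt{j_*}\asymp L,\qquad\theta\asymp\eps^3/L,\qquad\omega\asymp M/L^3,\qquad m\eps^2=M+L .
\end{equation}
Let $\gamma_0=q_\mu V/y_c^{3/2}=(2/3)^{3/2}$. The convex function $x\mapsto x+\gamma_0/(2\sqrt x)$ has minimum $2^{-1/3}<0.9$. For $\beta>2^{-1/3}$, let $x_\beta$ be the larger of the two points where it equals $\beta$. Note that $x_1=2/3$.

\begin{lemma}\label{lem:root}
Under the assumptions of Theorem \ref{th:cond}.b, $l_*$ exists for large $m$, $\nu\ge\nu_0$, and $L\to\infty$. Moreover:
\begin{enumerate}
\item[\upshape(i)] if $N/\sqrt m\to\infty$ and $y/y_c\to\beta<\infty$, then $l_*=o(m)$, $L\asymp M^{1/3}$, $j_*/y_c\to x_\beta$ and $\omega\to\gamma_0/(4x_\beta^{3/2})<1$;
\item[\upshape(ii)] in the other cases, $j_*\sim y$ and $\omega\to0$.
\end{enumerate}
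In particular $M=O(L^3)$ and $D\asymp1+M/L$.
\end{lemma}

\begin{proof}
Let $F(l)$ be the right side of \eqref{eq:root} and $j(l)=l^2\psi'$ its first term. The ratio $j(l)/l^2$ increases with $l$. We have $l=n-Nr\ge n(1-r/\delta)$, and $\psi'\to1/2$ as $\nu\to0$. So we can choose $\nu_0$ such that $F(l)>(1-\delta)n^2/2\ge k$ whenever $\nu\le\nu_0$. Consequently, if $F(l_0)<k$ for some $l_0$, then $l_*$ exists, $l_*>l_0$ and $\nu\ge\nu_0$. From now on we only consider values of $l$ with $\nu\ge\nu_0$.

Suppose that $M_0=N^2/m\to\infty$. Then $y_c\asymp M_0^{2/3}\eps_\mu^{-3}$, and $k-n^2/(2N)\sim y$ by Lemma \ref{lem:mom}. Let $l_c=(y_c/\psi'_\mu)^{1/2}\asymp M_0^{1/3}\eps_\mu^{-2}$, which is $o(m)$. We have $\eps\ge\eps_\mu$ and $0\le n^2/(2N)-Nr^2/2\le l/\eps_\mu$. So, uniformly in $l\ge cl_c$,
\[
F(l)-\frac{n^2}{2N}=(1+o(1))\,j(l)+\frac{N\sigma^2s}{l},\qquad j(l)\ge y_c\frac{l^2}{l_c^2},\qquad\frac{N\sigma^2s}{l}\le Cy_c\frac{l_c}{l}.
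\]
For $l=l_c\sqrt x$, the first expression divided by $y_c$ tends to $x+\gamma_0/(2\sqrt x)$, locally uniformly in $x>0$. This gives (i). If $y/y_c\to\infty$, it gives $l_*/l_c\to\infty$, and hence (ii). In both cases $L\ge\eps_\mu^2l_*\to\infty$.

Suppose that $N/\sqrt m\to\alpha<\infty$. Choose $l_0$ so that $\eps=(2\alpha+1)/\sqrt m$. Then $l_0\ge m/2$ and $j(l_0)=O(m^{3/2})$. For all $l\ge l_0$, the last two terms of $F(l)$ are $O(m^{3/2})$. So $F(l_0)<k$, $j_*\sim k\sim y$, $\omega\to0$, and $L\asymp j_*^2/l_*^3\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{th:cond}}

\begin{proof}[Proof of Theorem \ref{th:cond}, part a]
Take $\nu=\mu$, $R=\eta y_c$ and $t=y/V$. Then $q\sqrt R\asymp M^{1/3}$. Since $t=(y/y_c)\gamma_0^{-1}q/\sqrt{y_c}$, we have $t\le q/(2\sqrt R)$ for $\eta$ small, and Lemma \ref{lem:tilt} applies. On $\cE$, the sum $\sum_iZ_i$ equals $z=k-Nr^2/2=y+O(\eps^{-3})$. Hence
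\[
\Prob(\cE,\ \max_iY_i\le R)=\varphi(t)^Ne^{-tz}\,\Prob^t(\cE)=\exp\Big(-\frac{y^2}{2V}+\frac{N\rho y^3}{6V^3}+o(1)\Big)\Prob^t(\cE).
\]
The point $(m,z)$ is within $O(M^{-1/6})$ standard deviations of the mean of $(S,\sum_iZ_i)$ under $\Prob^t$. So $\Prob^t(\cE)\sim(2\pi N\tau\sigma)^{-1}$ by Lemma \ref{lem:llt}. It remains to divide by $\Prob(S=m)\sim(2\pi N\tau^2)^{-1/2}$.
\end{proof}

Part b is the case $x=\eta$, $i=0$ of the next proposition, since the $N$ choices of the giant block then give disjoint events.

\begin{proposition}\label{prop:giant}
Under the assumptions of Theorem \ref{th:cond}.b, let $\nu$ be given by \eqref{eq:root}. Fix $\eta$ small enough and $x\in(0,2]$, and let $i$ be an integer with $\theta i=O(1)$. Then
\[
N\,\Prob\Big(T=k+i,\ (X_N,Y_N)\in\cB_\eta,\ \max_{h<N}Y_h\le xj_*\ \Big|\ S=m\Big)\sim e^{-\theta i}K .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: tilting the other blocks.} Take $R=xj_*$, so that $q\sqrt R\asymp L$. Since $1.2\,\theta\le0.85\,q/\sqrt R$, Lemma \ref{lem:tilt} applies to all $t\in[0,1.2\,\theta]$. Let $P$ be the probability, without conditioning, that $S=m$ and that the event in the statement occurs. Write $\mathsf p(l,j)=\Prob(X=l,Y=j)$, and let $(l,j)$ denote the random pair $(m-S',k+i-T')$. Then
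\[
P=\varphi(\theta)^{N-1}\,\E^\theta\big[e^{-\theta Z'}\mathsf p(l,j);\ (l,j)\in\cB_\eta\big].
\]
Because $M=O(L^3)$, we have $\varphi(\theta)^{N-1}\sim\exp(N\sigma^2\theta^2/2+N\rho\theta^3/6)$. By \eqref{eq:root} and $m=l_*+N(1+r)$,
\begin{equation}\label{eq:Zp}
Z'=N\sigma^2\theta-(j-j_*)+r(l-l_*)+i-r-r^2/2 .
\end{equation}

\emph{Step 2: expanding the weight of the giant block.} Define $U=(U_1,U_2)$ by
\[
U_1=\frac{\eps(l-l_*)}{l_*^{1/2}},\qquad U_2=\frac{N\sigma^2\theta-Z'}{l_*^{3/2}} .
\]
On $\cB_\eta$, \eqref{eq:Zp} gives $(j-j_*)/l_*^{3/2}=U_2+O(L^{-1/2})$, and $|U|\le C\eta\sqrt L$. Conversely, bounded values of $U$ correspond to points of $\cB_\eta$ for large $m$. We have
\[
L^{-1}H(l_*z_1,j_*z_2)=\eps^{-2}\kappa z_1+\eps^{-2}z_1J(\psi'z_2/z_1^2).
\]
This function has uniformly bounded third derivatives near $(1,1)$, because $J(0)=J'(0)=0$, $\psi'\asymp\eps$, and $\psi'$ stays away from $1/2$. By Lemma \ref{lem:cost}(i), on $\cB_\eta$,
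\[
H(l,j)=q\sqrt{j_*}+\theta(j-j_*)+\tfrac12Q(U)+O\big(L^{-1/2}(1+|U|)^3\big),
\]
where
\[
\psi''\,Q(U)=2\psi'\chi\eps^{-2}U_1^2-2\chi\eps^{-1}U_1U_2+U_2^2 .
\]
Also $\theta r(l-l_*)=O(L^{-1/2}|U_1|)$ and $\theta(r+r^2)\to0$. Using Lemma \ref{lem:block}(ii), \eqref{eq:S} and \eqref{eq:Zp}, we obtain
\begin{equation}\label{eq:P}
P\sim\frac{a(s)}{2\pi l_*^2\sqrt{\psi''}}\exp\Big(-\theta i-q\sqrt{j_*}-\frac{N\sigma^2\theta^2}2+\frac{N\rho\theta^3}6\Big)\E^\theta\Psi .
\end{equation}
Here $\Psi$ vanishes outside $\cB_\eta$, equals $e^{-Q(U)/2+o(1)}$ uniformly for bounded $U$, and satisfies
\begin{equation}\label{eq:dom}
0\le\Psi\le C\exp\big(-\tfrac12Q(U)+C\eta|U|^2\big),
\end{equation}
where the constant in the exponent depends only on $\delta$.

\emph{Step 3: the law of $U$.} Put
\[
v_1=N\tau^2\eps^2/l_*\asymp M/L,\qquad v_2=N\sigma^2/l_*^3\asymp M/L^3 .
\]
By Lemma \ref{lem:tilt}, $\E^\theta U_1=O(L^{-1/2}+ML^{-5/2})$ and $\E^\theta U_2\to0$. Moreover $\Var^tU_h\le(1+o(1))v_h$ for $h=1,2$, uniformly in $t$. We claim that the measures
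\begin{equation}\label{eq:meas}
\sqrt{1+v_1}\;\Prob^\theta(U\in\cdot)\qquad\text{and}\qquad\sqrt{1+v_1}\;\mathcal N(0,v_1)\otimes\mathcal N(0,v_2)
\end{equation}
have the same nonzero vague limit. If $M$ is bounded, both tend to the unit mass at $0$. If $M\to\infty$, then $\E^\theta U_1=o(\sqrt{v_1})$ and we use Lemma \ref{lem:llt}. For bounded $v_1$, the claim is the central limit theorem that it contains. For $v_1\to\infty$, its second formula shows that the law of $U_1$, multiplied by $\sqrt{2\pi v_1}$, tends vaguely to Lebesgue measure. The ratio of its two formulas shows that, given a bounded value of $U_1$, the variable $(U_2-\E^\theta U_2)/\sqrt{v_2}$ is asymptotically standard normal. The claim follows.

\emph{Step 4: domination.} The form $Q$ is indefinite. Indeed $\min_{U_1}Q=-bU_2^2$, where $b=s/(2\psi')$. However $bv_2=\omega$, and $\lim\omega<1$ by Lemma \ref{lem:root}. Choose a constant $b'>\lim b$ such that $b'\lim v_2<1$.

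Let $(u_1,u_2)\in\R^2$ with $|u_2|\le C\eta\sqrt L$, and put $t=\theta-b'u_2l_*^{-3/2}$. Since $\theta l_*^{3/2}\asymp\sqrt L$, we have $t\in[0,1.2\,\theta]$ if $\eta$ is small. Changing the tilt from $\theta$ to $t$ gives
\[
\Prob^\theta\big(|U_1-u_1|\le1,\ |U_2-u_2|\le1\big)\le e^{-b'u_2^2+b'|u_2|}\;\E^\theta\big[e^{b'u_2U_2}\big]\;\Prob^t(|U_1-u_1|\le1).
\]
By the bounds of Step 3, the logarithm of the expectation is at most $o(|u_2|)+(1+o(1))v_2b'^2u_2^2/2$. The last probability is at most $C(1+v_1)^{-1/2}$: this is trivial if $v_1$ is bounded, and follows from Lemma \ref{lem:llt} otherwise. So the first measure in \eqref{eq:meas} gives mass at most $Ce^{-b'u_2^2/2}$ to this square. The second one obeys the same bound for all $(u_1,u_2)$.

The form $Q(U)+b'U_2^2$ is uniformly positive definite. So for $\eta$ small, by \eqref{eq:dom}, the contribution of $\{|U|>C'\}$ to $\sqrt{1+v_1}\,\E^\theta\Psi$ is uniformly small when $C'$ is large. The same holds for the integral of $e^{-Q/2}$ against the second measure. Together with Step 3, this shows that $\E^\theta\Psi$ is equivalent to the Gaussian integral $\det(I+\mathrm{diag}(v_1,v_2)Q)^{-1/2}$. As $\det Q=-bQ_{11}$ and $v_2=o(v_1)$, the determinant equals
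\[
1+v_1Q_{11}(1-\omega)+v_2/\psi''=(D+v_2)/\psi''\sim D/\psi''.
\]
Insert this in \eqref{eq:P}, multiply by $N$ and divide by $\Prob(S=m)$, given by \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cond}, part c]
We use Theorem \ref{th:main}.b, whose proof relies only on parts a and b above. It then suffices to show that $K/G\to e^\xi$. Since $A\asymp N^2/m$ and $y_c^2/V\asymp(N^2/m)^{1/3}$, we have $y\sim y_c$ and $(y-y_c)^2=o(V)$. By Lemma \ref{lem:root}(i),
\[
j_*\sim2y_c/3,\qquad\omega\to1/4,\qquad\theta\sim y_c/(3V),\qquad l_*/m\asymp L/M\asymp L^{-2}.
\]
So passing from $\mu$ to $\nu$ multiplies each function in \eqref{eq:orders} by $1+O(L^{-2})$, and $n\kappa(\nu/\mu)=O(L^2/M)\to0$.

Let $I(y;q,V)$ be the value of $j\mapsto q\sqrt j+(y-j)^2/(2V)$ at its local minimum in $(0,\infty)$. It is $q\sqrt y$ times a smooth function of $qV/y^{3/2}$ near $\gamma_0$. Equation \eqref{eq:root} says that $j_*$ is this local minimum for the parameters $(y',q,N\sigma^2)$, where
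\[
y'=k-Nr^2/2=y+rl_*+l_*^2/(2N)+O(\eps^{-3}).
\]
Since $\partial_yI\sim\theta$ between $y$ and $y'$, and $I\asymp L$, we get
\[
q\sqrt{j_*}+N\sigma^2\theta^2/2=I(y';q,N\sigma^2)=I(y;q_\mu,V)+rs+o(1).
\]
The function $y^2/(2V)-I(y;q_\mu,V)$ vanishes at $y_c$, where its derivative is $2y_c/(3V)$. Its second derivative is $O(1/V)$. Hence it equals $\xi-\log A+o(1)$.

Since $(y_c/V)^3=27q_\mu^2/(8V)$, the cubic terms of $K$ and $G$ differ by $-13q^2\rho/(24\sigma^2)+o(1)$. Finally $D\sim3\psi'\chi N\tau^2/(2l_*)$, $N\tau^2\sim nm^2/N^2$ and $\psi'l_*^3=sj_*/\theta\sim2sV$. So the ratio of the two prefactors is equivalent to $Na(s)/\sqrt{3s\chi}$. Altogether $K/G\sim Ae^{\xi-\log A}=e^\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

For parts b and d, it remains to discard all other configurations. Let $Y_{\max}=\max_iY_i$, and let $z$ be the value of $\sum_iZ_i$ on $\cE$.

\begin{lemma}\label{lem:rough}
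Let $w>0$ be such that $\lambda=q\sqrt w\to\infty$, $z/w\to\beta\in[0,\infty)$ and $N\sigma^2q/w^{3/2}\to\gamma\in[0,\infty)$. For $x>0$, define
\[
g(x)=\sqrt x+\max_{0\le u\le x^{-1/2}}\big(u(\beta-x)-\gamma u^2/2\big).
\]
\begin{enumerate}
\item[\upshape(i)] Fix $h\ge0$ and a closed set $\mathcal I\subset\R$ contained in $(0,\infty)$. Let $\mathcal A$ be the event that, for some $i$, $Y_i=Y_{\max}\in w\mathcal I$ and $H(X_i,Y_i)\ge q\sqrt{Y_i}+h\lambda$. (The last condition is void if $h=0$.) Then
\[
\Prob(\cE\cap\mathcal A)\le M\eps^5\exp\big(-\lambda(h+\min_{\mathcal I}g)+o(\lambda)\big).
\]
\item[\upshape(ii)] If $\beta=1$, $\gamma=0$ and $k\ge w$, then $\Prob(\cE,\ Y_{\max}\le w/64)\le M\eps^5e^{-2\lambda+o(\lambda)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assumptions imply that $M=O(\lambda^3)$ and $r^2=o(w)$.

(i) Fix $x>0$ and $\eta\in(0,1)$, and restrict to $Y_{\max}/w\in[x,x+\eta]$. At the price of a factor $N$, the block in the definition of $\mathcal A$ is the last one. Given the other blocks, $\cE$ determines it. By Lemma \ref{lem:cost}(ii), the probability is therefore at most
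\[
C\,N\eps^6e^{-(1-\eta)\lambda(\sqrt x+h)}\ \Prob\Big(Z'\ge z-(x+\eta)w-r^2/2,\ \max_{i<N}Y_i\le(x+\eta)w\Big).
\]
Apply Chernoff's bound and Lemma \ref{lem:tilt} with $t=uq/\sqrt w$, where $0\le u\le(1-\eta)(x+\eta)^{-1/2}$. The last probability is at most $\exp(-\lambda(u(\beta-x-\eta)-\gamma u^2/2)+o(\lambda))$. For the range $Y_{\max}/w\ge x$ with $x$ large, the same argument applies with this probability bounded by $1$. Cover the rest of $\mathcal I$ by finitely many intervals of length $\eta$, and let $\eta\to0$.

(ii) If $M\to\infty$, take $R=w/64$ and $t=2q/\sqrt w$. The probability equals $\varphi(t)^Ne^{-tz}\Prob^t(\cE)$. Here $\varphi(t)^Ne^{-tz}=e^{-2\lambda+o(\lambda)}$, and $\Prob^t(\cE)\le C\eps^5/M$ by Lemma \ref{lem:llt}.

If $M$ is bounded, take $R=2^{-i}w$ with $i\ge6$, and $t=q/(2\sqrt R)$. By Lemma \ref{lem:cost}(iii),
\[
\E[e^{tY};\,Y\le R]\le1+t\,\E[Ye^{q\sqrt Y/2}]\le1+Ct\eps^{-2}.
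\]
Since $N\eps^{-2}=o(w)$, Chernoff's bound gives $\Prob(T'\ge w-R,\ \max_{h<N}Y_h\le R)\le e^{-tw/2}$. As in (i),
\[
\Prob(\cE,\ R/2<Y_{\max}\le R)\le CNR^{-2}e^{-tw/2}\le CM\eps^5\,4^i\exp(-2^{i/2}\lambda/4).
\]
Sum over $i\ge6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, parts b and d]
Take $\nu=\mu$ in case b with $y<0.9y_c$. Otherwise take $\nu$ from \eqref{eq:root}. In the latter situation $z=j_*+N\sigma^2\theta-rl_*$ with $rl_*=O(j_*/L)$, and we record three facts. First, by \eqref{eq:S}, \eqref{eq:orders2} and Lemma \ref{lem:root},
\begin{equation}\label{eq:Klog}
K\,\Prob(S=m)=M\eps^5\exp\big(-q\sqrt{j_*}-N\sigma^2\theta^2/2+O(\log L)\big).
\end{equation}
Second, for $\eta$ small,
\begin{equation}\label{eq:out}
H(l,j)\ge q\sqrt j+c\eta^2L\qquad\text{if }|j/j_*-1|\le\eta\text{ and }(l,j)\notin\cB_\eta .
\end{equation}
Indeed $H(\cdot,j)$ is convex, its minimizer is within $\eta l_*$ of $l_*$, and $\partial_l^2H\ge c\eps^2/l_*$ on $\cB_\eta$. Third, Proposition \ref{prop:giant}, with $x=\eta$ for a lower bound and $x=2$ for an upper bound, gives
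\begin{equation}\label{eq:in}
\Prob(\cE,\ \text{a block of maximal displacement is in }\cB_\eta)\sim K\,\Prob(S=m).
\end{equation}

\emph{Case (ii) of Lemma \ref{lem:root}.} Apply Lemma \ref{lem:rough} with $w=j_*$. Then $\beta=1$, $\gamma=\lim4\omega=0$ and $g(x)=\max(x^{1/2},x^{-1/2})$. By \eqref{eq:Klog}, $K\,\Prob(S=m)=M\eps^5e^{-\lambda+o(\lambda)}$. Part (ii) of Lemma \ref{lem:rough} discards the event $Y_{\max}\le w/64$. Part (i) with $h=0$ discards the rest of $|Y_{\max}/w-1|>\eta$. Part (i) with $h>0$ and \eqref{eq:out} discard a maximal block outside $\cB_\eta$. So $\Prob(d=k)\sim K$ by \eqref{eq:in}.

\emph{Case $N/\sqrt m\to\infty$ and $y/y_c\to\beta<\infty$.} Apply Lemma \ref{lem:rough} with $w=y_c$. Then $z/w\to\beta$, $\gamma=\gamma_0$ and $\lambda\asymp M^{1/3}$. Let $g_0(x)=\sqrt x+(\beta-x)_+^2/(2\gamma_0)$. Since $n\kappa(\nu/\mu)=O(\lambda^2/M)\to0$, \eqref{eq:S} and \eqref{eq:Klog} give
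\[
G\,\Prob(S=m)=M\eps^5e^{-\lambda g_0(0)+o(\lambda)},\qquad K\,\Prob(S=m)=M\eps^5e^{-\lambda g_0(x_\beta)+o(\lambda)},
\]
the latter when $y\ge0.9y_c$. The difference $g_0(0)-g_0(x_\beta)$ vanishes at $\beta=1$, and its derivative in $\beta$ is $x_\beta/\gamma_0>0$. This proves the comparison of $G$ and $K$.

We have $g=g_0$ except where $(\beta-x)\sqrt x>\gamma_0$. There $g(x)=\beta/\sqrt x-\gamma_0/(2x)$, and both $g$ and $g_0$ are decreasing. Hence $g'$ always has the sign of $x+\gamma_0/(2\sqrt x)-\beta$. So $g$ first increases from $g(0+)=g_0(0)$. Its only possible local minimum in $(0,\infty)$ is $x_\beta$, where $g=g_0$.

If $y<0.9y_c$, it follows that $\min_{[\eta,\infty)}g>g_0(0)$. Lemma \ref{lem:rough}(i) and Theorem \ref{th:cond}.a then give $\Prob(d=k)\sim G$. If $y\ge0.9y_c$, remove a small neighborhood of $x_\beta$ from $[\eta,\infty)$. On what remains, the minimum of $g$ exceeds $\min(g_0(0),g_0(x_\beta))$. By Lemma \ref{lem:rough}(i) and \eqref{eq:out}, up to an error $o(G+K)$, either $Y_{\max}\le\eta y_c$ or a maximal block is in $\cB_\eta$. These events are disjoint. By Theorem \ref{th:cond}.a and \eqref{eq:in}, $\Prob(d=k)\sim G+K$. When $y>2y_c$, the term $G$ is negligible.
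\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, part a]
Take $\nu=\mu$ and put $\hat k=\eps^2k/N$. By (H2) and Lemma \ref{lem:mom}, $c\le\hat k<\eps^{-1}\E\hat Y\le1/2$. Write $x=\mu e^{-\mu+\eps^2u}$ and $t=-\eps^3v$. Up to an additive constant, $\log(B^Nx^{-m}e^{-tk})$ equals $M\Lambda(u,v)$, where
\[
\Lambda(u,v)=\eps^{-1}\log\E e^{u\hat X-v\hat Y}-u+v\hat k .
\]
On $\{v\ge0\}$, the function $\Lambda$ is lower semicontinuous and strictly convex on its domain, and $\Lambda(0,0)=0$.

\emph{Step 1: the sets $\{\Lambda\le0\}$ are uniformly bounded.} Let $\zeta=u(\hat X-\E\hat X)-v(\hat Y-\E\hat Y)$, and note that $\E\hat X=\eps$. If $\Lambda(u,v)\le0$, then $1+\E\zeta_+^2/2\le\E e^\zeta\le e^{\eps v}$. For each $\eta>0$, the event $\{2\le\hat X\le3,\ \hat Y\le\eta\}$ has probability at least $c_\eta\eps$, by Lemma \ref{lem:block}(i) and $p_l(0)>0$. On this event $\zeta\ge u-\eta v$ if $u\ge0$. Therefore
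\begin{equation}\label{eq:uv}
(u-\eta v)_+^2\le C_\eta v\qquad\text{if }\Lambda(u,v)\le0\text{ and }\eps v\le C .
\end{equation}

If $\eps\ge c$, the point $(m/N,k/N)$ stays in a compact subset of $(1,\infty)\times(0,\infty)$. This quadrant is the interior of the convex hull of the support of $(X,Y)$, so $\Lambda\ge c(|u|+v)-C$.

If $\eps\to0$, suppose that $\Lambda(u,v)\le0$ with $w=|u|+v\to\infty$. By convexity we may shrink $(u,v)$ and assume that $\eps w\to0$. Then $u_+=o(w)$ by \eqref{eq:uv}, so $-u+v\hat k\ge cw$. On the other hand $\Prob(\hat X>\eta)\le C_\eta\eps$ and $\E[\hat X+\hat Y;\,\hat X\le\eta]\le C\eps\sqrt\eta$. Jensen's inequality on $\{\hat X\le\eta\}$ gives $\Lambda\ge cw-Cw\sqrt\eta-C_\eta$. For small $\eta$ this is a contradiction.

\emph{Step 2: the minimizer is a critical point.} By Step 1, $\Lambda$ has a unique minimizer $(u,v)$, which stays bounded. On the line $v=0$ the minimum is at the origin, where $\partial_v\Lambda=\hat k-\eps^{-1}\E\hat Y<0$. So $v>0$. For $t<0$, the function $\mathsf e_t$ is entire of order zero and all its zeros are real and negative; see \cite{MFB}. Hadamard's factorization gives numbers $0<x_1(t)\le x_2(t)\le\cdots$ such that
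\begin{equation}\label{eq:had}
B(x,t)=(1-e^t)\sum_{l\ge1}\sum_{i\ge1}(x/x_i)^l .
\end{equation}
So $B$ is finite if and only if $x<x_1(t)$. The function $\log x_1$ is concave, hence continuous, so this domain is open. The minimizer is thus a critical point. In other words, the law $\tilde\Prob$ with density proportional to $e^{u\hat X-v\hat Y}$ gives $(X,Y)$ the mean $(m/N,k/N)$.

\emph{Step 3: $\tilde\Prob$ satisfies \eqref{eq:adm}.} The normalizing constant $B/\mu$ lies in $[c,C]$, by Jensen's inequality and $\Lambda\le0$. This gives the second line of \eqref{eq:adm}. Given $X=l$, the tilt decreases $Y$ stochastically, so $\tilde\E[Y^p\mid X=l]\le Cl^{3p/2}$. The first line will therefore follow from
\begin{equation}\label{eq:Xtilde}
\tilde\Prob(X=l)\le Cl^{-3/2}e^{-c\eps^2l}.
\end{equation}
We have $\tilde\Prob(X=l)\le Ce^{u\eps^2l}\Prob(X=l)$. This proves \eqref{eq:Xtilde} for $l\le\eps^{-2}$. If $v\to0$, it proves it for all $l$, since $u_+\to0$ by \eqref{eq:uv}. If $v\ge c$, the terms $i=1$ of \eqref{eq:had} give
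\[
\eps^{-1}=\tilde\E X\ge c\,\eps^3\,\frac{x/x_1}{(1-x/x_1)^2},
\]
so $x/x_1\le1-c\eps^2$. By \eqref{eq:had} again, $\tilde\Prob(X=l+1)\le(x/x_1)\,\tilde\Prob(X=l)$, which extends \eqref{eq:Xtilde} to all $l$.

Lemma \ref{lem:llt} now gives $\tilde\Prob(\cE)\sim(2\pi N\sqrt{\det\Sigma})^{-1}$. We conclude with the identity
\[
\Prob(d=k)=\frac{n!}{Nm^{n-1}}\,B(x,t)^Nx^{-m}e^{-tk}\,\tilde\Prob(\cE),
\]
which follows from \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, part c]
Let $h_m(x)=m^{3/2}\Prob(d=\lfloor xm^{3/2}\rfloor)$ and fix $x_0,\eta>0$. Given the block lengths $l_1,\dots,l_N$, the law of $d$ is the convolution of the laws $p_{l_i}$, so it is log-concave.

If some $l_i\ge\eta m$, this law is a mixture of translates of $p_{l_i}$. By Lemma \ref{lem:block}(i), the contribution of this event to $h_m$ is bounded and asymptotically equicontinuous. Otherwise the conditional mean is at most $C\sum_il_i^{3/2}\le C\sqrt\eta\,m^{3/2}$, and the mode is at most twice the mean. For $k\ge x_0m^{3/2}$ and $\eta$ small, the masses then decrease on $[k/2,k]$. So the mass at $k$ is at most $Ck^{-2}$ times the mean, and this event contributes at most $C\sqrt\eta/x_0^2$ to $h_m$.

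Thus $h_m$ is bounded and asymptotically equicontinuous on $[x_0,\infty)$. Since $d/m^{3/2}\to W_\alpha$ in law \cite{J01a}, the Arzel\`a--Ascoli theorem shows that $h_m$ converges locally uniformly on $(0,\infty)$ to a continuous density $f_\alpha$ of $W_\alpha$.

To prove that $f_\alpha(x)>0$, take $\nu=1$ in \eqref{eq:S}. For $\eta<1/2$, some block has length at least $(1-\eta)m$ with probability at least $c\,\Prob_1(S'\le\eta m)$. This is bounded below. Indeed, all the $X_i$ are at most $\eta'm$ with probability at least $c_{\eta'}$, and given this event the mean of $S'$ is at most $C\sqrt{\eta'}\,m$. When such a block exists, the others have mean total displacement at most $C(\eta m)^{3/2}$. For $\eta$ small, they contribute less than $xm^{3/2}/2$ with probability at least $1/2$. Since $f_0>0$ on $(0,\infty)$, Lemma \ref{lem:block}(i) gives $\liminf h_m(x)>0$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:tail}}

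Condition on the block lengths and use \eqref{eq:mgf} with $l\le e^{l-1}$. This gives $\E e^{ud/(n+1)}\le e^{n+n\psi(u)}$ for $u>0$. Hence
\[
\Prob(d\ge k')\le\exp\Big(n-nJ\Big(\frac{k'}{n(n+1)}\Big)\Big).
\]
The claimed equivalents are at least $e^{-Cm}$, and $J$ tends to infinity at $1/2$. So for $\delta'<\delta$ small, the values $k'>(1-\delta')n^2/2$ are negligible. Theorem \ref{th:main} holds along every sequence, hence uniformly in the remaining $k'\ge k$. It remains to sum $G$ and $K$ over $k'$.

Let $i=O(1/\theta)$, so that $i=o(j_*)$. By Lemma \ref{lem:root}, replacing $k$ by $k+i$ multiplies $j_*$ by $1+o(1)$. Since $j(l)/l^2$ is increasing, the same holds for $l_*$, and hence for $s$ and $\theta$. So the box $\cB_\eta$ for $k+i$ lies between the boxes $\cB_{\eta/2}$ and $\cB_{2\eta}$ for $k$. The conditional law given $S=m$ does not depend on $\nu$. Proposition \ref{prop:giant} therefore gives
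\[
K(k+i)\sim e^{-\theta i}K(k),
\]
uniformly in the range considered. Cut this range into consecutive intervals, the one starting at $k'$ having length $\lceil1/\theta(k')\rceil$. The sums of $K$ over two successive intervals have ratio $e^{-1}+o(1)$. Since $\theta\to0$, it follows that $\sum_{k'\ge k}K(k')\sim K/\theta$. This settles case d, and case b with $y>2y_c$.

On $[0,2y_c]$, the cubic term of $G$ is bounded and varies by $o(1)$ over distances $O(\sqrt V)$. So for $y\le1.5y_c$, the sum of $G$ is equivalent to $\bar G$. For $0.9y_c\le y\le2y_c$ we have $\bar G\asymp G/\theta$. If $1.5y_c<y\le2y_c$, both $\bar G$ and the sum of $G$ are thus $o(K/\theta)$. If $y<0.9y_c$, the sum of $K$ starts at $0.9y_c$, where $K=o(G)$, so it is $o(\bar G)$. \qed

\end{document}
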